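\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{basass}[thm]{Basic Assumptions}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{On Dilated Systems of Exponential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
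Zilber's \textit{Exponential-Algebraic Closedness Conjecture} predicts that every free and rotund subvariety of $\C^n\times(\C^\times)^n$ meets the graph of the exponential function. We prove it for all sufficiently large dilates of any variety of the form $X\times W$, with no restriction on the dimension or the shape of either factor. More precisely, if $X\times W$ is additively free and rotund, then $\exp(\tau X)$ meets $W$ for every complex number $\tau$ outside a bounded set, and the number of solutions grows at least like $|\tau|^{\operatorname{codim}W}$. The same holds when $W$ varies algebraically with the point of $X$. The main step is a Lefschetz-type theorem, which shows that the real part of $X$ meets the amoeba of $W$ in a way that survives bounded continuous perturbations.
\end{abstract}

\maketitle

\section{Introduction}

The field of complex numbers defines only finite and cofinite subsets of itself. Once the exponential function is added to the language the integers become definable, and it is not known whether the real numbers do. Zilber conjectured that they do not, and in fact that $\C_{\exp}$ is \textit{quasiminimal}: every definable subset of $\C$ should be countable or cocountable. Building on \cite{Zil05}, Bays and Kirby \cite{BK18} reduced this to a statement about equations. The terms in it are defined in Section \ref{eac}.

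\begin{conj}[Exponential-Algebraic Closedness]\label{conj}
Every free and rotund subvariety $V\subseteq\C^n\times(\C^\times)^n$ contains a point $(z,\exp(z))$.
\end{conj}

Let $X$ be the Zariski closure of the projection of $V$ to $\C^n$. The conjecture is known when $X=\C^n$, by Brownawell and Masser (\cite{BM17}, see also \cite{AKM23,DFT21}), and when $X$ is a curve, by Mantova and Masser \cite{MM24}. In intermediate dimensions the principal result concerns linear spaces. Gallinaro proved the abelian analogue of the conjecture for products $L\times W$ with $L$ linear \cite{Gal24}, and the conjecture itself for such products \cite{Gal23}, extending work of Zilber \cite{Zil02}. This led to the quasiminimality of complex powers \cite{GK24}. The general conjecture is open; see \cite{AG24} for a survey and \cite{Asl26} for a recent overview.

In this paper we replace the linear space by an arbitrary variety. For $\tau\in\C^\times$ the dilate $\{(\tau z,w)\mid (z,w)\in V\}$ is free and rotund whenever $V$ is. So the conjecture predicts a point $(z,\exp(\tau z))$ in $V$ for every $\tau\neq0$. We prove this for all large $\tau$.

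\begin{thm*}[see Theorem \ref{main}]
Let $X\subseteq\C^n$ and $W\subseteq(\C^\times)^n$ be irreducible algebraic varieties such that $X\times W$ is additively free and rotund, and let $d$ be the codimension of $W$.

Then there are $c,\tau_0>0$ and a compact set $K\subseteq X$ such that, for every $\tau\in\C$ with $|\tau|\geq\tau_0$, at least $c|\tau|^d$ points $z\in K$ satisfy $\exp(\tau z)\in W$.
\end{thm*}

Theorem \ref{main} also lets $W$ depend algebraically on $z$, is uniform under translation of $W$, and finds the solutions in any given Zariski-open set. When $X$ is a cone the dilation has no effect, and we obtain Conjecture \ref{conj} itself for $X\times W$. In particular we recover the main theorem of \cite{Gal23}.

The theorem falls short of Conjecture \ref{conj}, and it does not yield quasiminimality. For a given variety it leaves out a bounded set of values of $\tau$, which may contain $1$. When $W$ depends on $z$, it also requires a condition stronger than rotundity. In Subsection \ref{examples} we show that under our hypotheses the exceptional set of $\tau$ can be infinite, and that without the stronger condition the conjecture contains arithmetic problems.

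The obstacle to solving $\exp(\tau z)\in W$ is first of all a real one. The point $\Re(\tau z)$ has to lie in the amoeba of $W$, so for large real $\tau$ the point $\Re z$ has to be close to the tropical variety of $W$. If $X$ is linear this is a question in tropical intersection theory, but in general $\Re X$ is only a semialgebraic set. We show in Theorem \ref{lef} that rotundity forces the real equations to have solutions for homological reasons, on every Zariski-open subset of $X$. Deducing an intersection from a vanishing theorem of Lefschetz type is an idea familiar from the work around the connectedness theorem \cite{FH79}. Our two vanishing lemmas are forms of the exactness of the Fourier transform \cite{Bry86} and of generic vanishing on tori \cite{GL96,LMW21}. The passage from real to complex solutions uses initial degenerations, as in \cite{Kaz81,Gal23}, and the argument by openness and density of \cite{Zil02,Gal24}.

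Section \ref{prelim} contains the vanishing lemmas and the facts we need from tropical geometry. In Section \ref{eac} we define freeness and rotundity and prove the Lefschetz-type theorem. In Section \ref{mainsection} we prove Theorem \ref{main}.

\section{Geometric Preliminaries}\label{prelim}

\subsection{Notation and Conventions}

Varieties are complex and irreducible, and subvarieties are locally closed, unless we say otherwise. Homology has rational coefficients. We write $\T^n=(\C^\times)^n$ and $\Log w=(\log|w_1|,\dots,\log|w_n|)$. Tangent spaces of subvarieties of $\T^n$ are viewed as subspaces of the Lie algebra $\C^n$.

Let $S\leq\Q^n$ be a subspace. We write $z_S$ for the tuple of linear forms $\langle m,z\rangle$, and $w_S$ for the tuple of monomials $w^m$, where $m$ runs over a basis of $S\cap\Z^n$. If $X$ is a variety with a regular map $z:X\to\C^n$ and $W\subseteq\T^n$ is a subvariety, then $X_S$ and $W_S$ are the Zariski closures of their images under $z_S$ and $w_S$.

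We will use the persistence of isolated intersections in the following form.

\begin{lem}\label{rouche}
Let $A$ be a closed analytic set of pure codimension $d$ in a complex manifold $M$. Let $\gamma_k$ be holomorphic maps from an open subset of $\C^d$ to $M$ which converge locally uniformly to $\gamma$. If $t_0$ is an isolated point of $\gamma^{-1}(A)$, then for large $k$ there are $t_k\in\gamma_k^{-1}(A)$ with $t_k\to t_0$.
\end{lem}

\begin{proof}
In local coordinates on $M$, the map $(t,p)\mapsto\gamma(t)-p$ has an isolated zero on $\C^d\times A$, which has pure dimension $\dim M$. Apply Rouch\'e's theorem for analytic sets \cite[\S10.3]{Chi89}.
\end{proof}

\subsection{Homology of Half-Spaces}

The next two lemmas bound from below the degrees in which the superlevel sets of certain pluriharmonic functions acquire new homology. The first is for the additive group.

\begin{lem}\label{additive}
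Let $X$ be a smooth affine variety and $z:X\to\C^s$ a regular map, both defined over a subfield $k\subseteq\C$. Suppose $dz$ has rank at least $r$ at every point. For $\xi\in\R^s$ put $u=\Re\langle\xi,z\rangle$ and $e=s-\trdeg_k k(\xi)$. Then
$$H_j(\{u>t\},\{u>t'\})=0\qquad\text{for all } j<r-e\text{ and all } t<t'.$$
Moreover $H_*(X,\{u>t\})=0$ for $t\ll0$.
\end{lem}

\begin{proof}
Put $g=\langle\xi,z\rangle$. By \cite{Ver76}, $g$ is a locally trivial fibration over the complement of a finite set $B\subseteq\C$. For $c\in B$ choose a small disc $D_c$ around $c$ and a point $c'\in D_c$ to the right of $c$, and let $M_c=H_*(g^{-1}(D_c),g^{-1}(c'))$. Retraction and excision give
$$H_*(\{u>t\},\{u>t'\})\cong\bigoplus_{c\in B,\ t<\Re c\leq t'}M_c,$$
also for $t=-\infty$. This proves the last assertion. For the first, it is enough to show that $\bigoplus_{c\in B} M_c\cong H_*(X,g^{-1}(c_0))$, where $c_0\notin B$, vanishes in degrees less than $r-e$. By the comparison theorem for exponential de Rham cohomology \cite{DS93,HR08}, the Betti numbers of this pair are those of the complex of algebraic forms $(\Omega^\bullet(X),d+dg\wedge)$.

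Let $\Xi=(\Xi_1,\dots,\Xi_s)$ be indeterminates, let $\omega=\sum_i\Xi_i\,dz_i$, and consider the complex of free $k[\Xi]$-modules
$$C=\big(\Omega^\bullet(X/k)[\Xi],\ d+\omega\wedge\big).$$
Locally on $X$ we may assume that $dz_1,\dots,dz_r$ are part of a basis of $\Omega^1$. The corresponding coefficients of $\omega$ have the form $\Xi_i+\sum_{l>r}c_{il}\Xi_l$, so they are a regular sequence. Hence the Koszul complex $(\Omega^\bullet(X/k)[\Xi],\omega\wedge)$ is exact in degrees less than $r$. If $\alpha$ is a cocycle of $C$ in such a degree, then its part of highest degree in $\Xi$ is killed by $\omega\wedge$, and so it can be removed by subtracting a coboundary. By induction, $H^j(C)=0$ for $j<r$.

The ideal of $\xi$ in $k[\Xi]$ is a prime of height $e$, so its local ring has global dimension $e$. Therefore $C\otimes_{k[\Xi]}k(\xi)$ has no cohomology in degrees less than $r-e$. Extending scalars to $\C$ gives the complex above.
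\end{proof}

The second lemma is for the multiplicative group.

\begin{lem}\label{multiplicative}
Let $W$ be a smooth variety and $w:W\to\T^s$ a regular map whose fibres have dimension at most $\dim W-b$. Let $\xi\in\R^s$ have $\Q$-linearly independent coordinates, and put $u=\langle\xi,\Log w\rangle$. Then
$$H_j(W,\{u>t\})=0\qquad\text{for all } j<b\text{ and all } t.$$
Moreover $H_*(W,\{u>t\})=0$ for $t\ll0$.
\end{lem}

\begin{proof}
The complex $Rw_*\Q[\dim W]$ has no perverse cohomology in degrees less than $b-\dim W$, by \cite[4.2.4]{BBD82}. So we regard $u$ as a function on $\T^s$, and it suffices to prove the following for every algebraically constructible perverse sheaf $P$ on $\T^s$: the group $H^j(\T^s,\{u>t\};P)$ vanishes for $j<0$, and for all $j$ if $t\ll0$.

Let $\Lambda\subseteq\T^s\times\C^s$ be the characteristic variety of $P$, where $(w,\zeta)$ stands for the covector $\sum_i\zeta_i\,dw_i/w_i$. It is a closed conic algebraic set on which this $1$-form vanishes.

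We claim that there are a ball $N$ centred at $\xi$ and a compact set $K\subseteq\T^s$ such that $\Lambda\cap(\T^s\times N)\subseteq K\times N$. Otherwise the closure of $\Lambda$ in $(\mathbb{P}^1)^s\times\C^s$ contains a point $(w_\infty,\xi)$ with $w_\infty\notin\T^s$. Choose a holomorphic disc centred at that point whose other points lie in $\Lambda$. The residue of the $1$-form on this disc is $\sum_i\xi_i\ord(w_i)$, and it must be zero. The integers $\ord(w_i)$ are not all zero, which contradicts the hypothesis on $\xi$. This proves the claim. It follows that $F=\{w\mid(w,\xi)\in\Lambda\}$ is a compact algebraic subset of $\T^s$, so it is finite.

Choose an increasing sequence of smooth, non-negative, compactly supported functions $\psi_\nu$ of $\Log w$ which tends to $+\infty$ everywhere. We can take each $\psi_\nu$ constant near $K$, and with gradient smaller than the radius of $N$. As $\theta$ goes from $0$ to $1$, the open sets $\{u+\theta\psi_\nu>t\}$ increase, and they change only inside a compact set. Their boundaries are non-characteristic for $P$ except at points of $F$. By the microlocal Morse lemma \cite[Proposition 2.7.2 and \S5.4]{KS90}, the complex
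$$R\Gamma(\{u+\psi_\nu>t\},\{u>t\};P)$$
is a successive extension of stalks $(R\Gamma_{\{u\leq u(p)\}}P)_p$ at points $p\in F$ with $u(p)\leq t$. Near $p$ the function $u$ is the real part of a holomorphic function, and this stalk is its complex of vanishing cycles. That complex is perverse \cite[Corollary 10.3.13]{KS90} and supported at $p$, so it is concentrated in degree $0$. For $t\ll0$ no point $p$ occurs. Both statements follow on passing to the limit over $\nu$.
\end{proof}

The two bounds add up on a product.

\begin{lem}\label{kunneth}
Let $u_1:X\to\R$ and $u_2:W\to\R$ be continuous. Suppose that $u_1$ satisfies the conclusions of Lemma \ref{additive} with $a$ in place of $r-e$, and that $u_2$ satisfies those of Lemma \ref{multiplicative}. Then $H_j(X\times W,\{u_1+u_2>t\})=0$ for all $j<a+b$ and all $t$.
\end{lem}

\begin{proof}
Given $t_1<\dots<t_N$, put $X_i=\{u_1>t_i\}$, $W_i=\{u_2>t-t_i\}$ and $U=\bigcup_iX_i\times W_i$. The set $\{u_1+u_2>t\}$ is the directed union of these sets $U$. So it suffices to treat the pair $(X\times W,U)$, and we may assume $t_1\ll0\ll t_N$.

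Let $X_0=X$ and $X_{N+1}=W_0=\varnothing$. The open sets $U_i=U\cup(X_i\times W)$ decrease from $U_0=X\times W$ to $U_{N+1}=U$. By excision and the K\"unneth formula,
$$H_*(U_i,U_{i+1})\cong H_*(X_i,X_{i+1})\otimes H_*(W,W_i).$$
For $i=0$ the first factor is zero, and for $i=N$ the second is. For the other $i$ the product vanishes in degrees less than $a+b$.
\end{proof}

\subsection{Tropical Varieties}\label{tropical}

For a subvariety $W\subseteq\T^n$, let $\Trop(W)$ be the set of limits of sequences $\Log(w_k)/R_k$ with $w_k\in W$ and $R_k\to+\infty$. Up to sign this is the usual tropical variety. It is the support of a rational fan of pure dimension $\dim W$, which we may take to be unimodular, and it projects onto $\Trop(W_S)$ for each $S$. See \cite[Chapter 3]{MS15}.

After a monomial change of coordinates, any given cone of such a fan has the form $\kappa=\{0\}^m\times\R_{\leq0}^{n-m}$. Let $\overline W$ be the closure of $W$ in $\T^m\times\C^{n-m}$, and put
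$$W^\kappa=\{w'\in\T^m\mid(w',0)\in\overline W\}.$$
This set may be reducible. It has pure dimension $\dim W-\dim\kappa$, and its tropical variety is the union of the projections to $\R^m$ of the cones which contain $\kappa$. See \cite{Tev07} and \cite[Chapter 6]{MS15}.

\begin{lem}\label{retract}
If $W\subseteq\T^n$ is smooth, there is a continuous map $\lambda:W\to\Trop(W)$ such that $\lambda-\Log$ is bounded.
\end{lem}

\begin{proof}
Take a smooth projective compactification of $W$ whose boundary $\bigcup_iD_i$ is a divisor with simple normal crossings. Let $v_i=-(\ord_{D_i}w_1,\dots,\ord_{D_i}w_n)$, and let $\|s_i\|$ be the norm, in some smooth metric, of a section which defines $D_i$. For $\varepsilon>0$ put
$$\lambda=\sum_i\max\big(0,\log(\varepsilon/\|s_i\|)\big)\,v_i.$$
Then $\lambda-\Log$ is bounded. If $\varepsilon$ is small, then at each point the divisors with a non-zero coefficient in this sum have a common point. Approaching a point of their intersection at suitable rates shows that the cone spanned by the corresponding $v_i$ lies in $\Trop(W)$.
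\end{proof}

\section{Exponential-Algebraic Closedness}\label{eac}

\subsection{The Conjecture}

We now define the conditions in Conjecture \ref{conj}.

\begin{defn}
A subvariety $V\subseteq\C^n\times\T^n$ is \textit{additively free} if no form $\langle m,z\rangle$ with $0\neq m\in\Z^n$ is constant on $V$. It is \textit{free} if in addition no monomial $w^m$ with $m\neq0$ is constant on $V$. It is \textit{rotund} if, for every $S\leq\Q^n$, its image under $(z_S,w_S)$ has dimension at least $\dim S$.
\end{defn}

Thus a product $X\times W$ is rotund exactly when
\begin{equation}\label{rot}
\dim X_S+\dim W_S\geq\dim S\qquad\text{for all }S\leq\Q^n.
\end{equation}
We use the same word when $X$ is any variety with a regular map $z:X\to\C^n$. Our theorem applies to the following wider class.

\begin{defn}
Let $V\subseteq\C^n\times\T^n$ be a closed subvariety, and $X$ the Zariski closure of its projection to $\C^n$. Let $W\subseteq\T^n$ be an irreducible component of the fibre of $V$ over a very general point of $X$. We call $V$ \textit{fibrewise rotund} if $X\times W$ is rotund.
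\end{defn}

This does not depend on the choice of $W$, and it implies that $V$ is rotund. Every rotund product is fibrewise rotund. So is every additively free rotund variety for which $X$ is a curve or all of $\C^n$. Hence the class contains all the cases of Conjecture \ref{conj} recalled in the introduction.

\subsection{Consequences of Rotundity}

We begin with two consequences of Ax's theorem \cite{Ax71}.

\begin{lem}\label{tangent}
The product $X\times W$ is rotund if and only if $dz(T_xX)+T_wW=\C^n$ for some smooth points $x\in X$ and $w\in W$.
\end{lem}

\begin{proof}
If the tangent spaces span $\C^n$, then projecting gives \eqref{rot}. Conversely, on a rotund variety the map $(z,w)\mapsto w\exp(-z)$ is open at some point, by \cite[Proposition 6.2]{Kir19}. So its differential has rank $n$ at a general point.
\end{proof}

\begin{lem}\label{equidim}
Every subvariety $W\subseteq\T^n$ has a smooth dense open subset on which, for all $S\leq\Q^n$ at once, the fibres of $w_S$ have dimension at most $\dim W-\dim W_S$.
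\end{lem}

\begin{proof}
For a subtorus $H$, let $f(H)$ be the dimension of the general fibre of $W\to\T^n/H$. The weak Zilber--Pink theorem (\cite{Zil02}, \cite[Theorem 4.6]{Kir09}) says that, for varieties in a fixed algebraic family, every component of larger than expected dimension of an intersection with a coset lies in a coset of one of finitely many proper subtori. Apply it to $W$, then to the components of the intersections of $W$ with cosets of these subtori, and so on. We obtain a finite set $\mathcal H$ of subtori with the following property. For any subtorus $H$ and any component $A$ of the intersection of $W$ with a coset of $H$, there are $H'\in\mathcal H$ and a component $B\supseteq A$ of the intersection of $W$ with a coset of $H'$ such that
$$\dim A=\dim B+\dim(H\cap H')-\dim H'.$$
Let $W^\circ$ be the set of smooth points at which the fibre of $W\to\T^n/H'$ has dimension $f(H')$ for every $H'\in\mathcal H$. If $A$ meets $W^\circ$, then
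$$\dim A=f(H')+\dim(H\cap H')-\dim H'\leq f(H\cap H')\leq f(H).\qedhere$$
\end{proof}

We can now prove the Lefschetz-type theorem. Its hypothesis is unaffected when $X$ and $W$ are replaced by dense open subsets, and this will be essential later.

\begin{thm}\label{lef}
Let $z:X\to\C^n$ be a regular map and $W\subseteq\T^n$ a subvariety such that $X\times W$ is rotund. Define $\Phi:X\times W\to\R^n$ by $\Phi(x,w)=\Re z(x)-\Log w$.

Then for every $\rho>0$ there is a compact set $K\subseteq X\times W$ such that every continuous map $\Psi:K\to\R^n$ with $|\Psi-\Phi|\leq\rho$ has a zero.
\end{thm}

\begin{proof}
We may shrink $X$ and $W$. By Lemma \ref{tangent} we can assume that $X$ is smooth and affine, and that for one smooth point $w_0\in W$ we have $dz(T_xX)+T_{w_0}W=\C^n$ at every $x\in X$. Then for each $S$ the rank of $dz_S$ is at least $\dim S-\dim W_S$ everywhere. We also replace $W$ by the open set of Lemma \ref{equidim}. Let $k$ be a countable field over which $X$ and $z$ are defined.

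Let $M=X\times W$, of real dimension $\mu$, let $E=\R^n\smallsetminus\{0\}$, and put
$$Z=\{(p,\xi)\in M\times E\mid\langle\xi,\Phi(p)\rangle\leq\rho|\xi|\},\qquad U=(M\times E)\smallsetminus Z.$$
Write $Z_\xi\subseteq M$ for the fibre of $Z$ over $\xi$.

\textbf{Claim 1}: $H_j(M,M\smallsetminus Z_\xi)=0$ for $j<\trdeg_kk(\xi)$.

Let $S$ be the smallest subspace of $\Q^n$ with $\xi\in S\otimes\R$. The coordinates of $\xi$ in a basis of $S\cap\Z^n$ are $\Q$-linearly independent, and they generate $k(\xi)$. Lemma \ref{additive} applies to $z_S$ and $\xi$ with
$$a=(\dim S-\dim W_S)-(\dim S-\trdeg_kk(\xi)).$$
Lemma \ref{multiplicative} applies to $w_S$ and $-\xi$ with $b=\dim W_S$. Since $a+b=\trdeg_kk(\xi)$, the claim follows from Lemma \ref{kunneth}.

\textbf{Claim 2}: The restriction map $H^{n-1}(M\times E)\to H^{n-1}(U)$ is injective.

The set $Z$ is definable in the o-minimal structure $\R_{\exp}$ \cite{Wil96}. By trivialization and triangulation \cite[Chapters 8 and 9]{vdD98}, $E$ has a finite stratification into open simplices over each of which $Z$ is trivial. Let $A$ be a stratum of dimension $r$. It is not covered by countably many real algebraic sets of smaller dimension, so it contains a point $\xi$ with $\trdeg_kk(\xi)\geq r$. By Claim 1 and Poincar\'e duality, the Borel--Moore homology of $Z_\xi$ vanishes in degrees greater than $\mu-r$. The part of $Z$ over $A$ is homeomorphic to $Z_\xi\times\R^r$, so its Borel--Moore homology vanishes in degrees greater than $\mu$. By the long exact sequences of the stratification, the same is true of $Z$. By duality in $M\times E$, this says that $H^j(M\times E,U)=0$ for $j<n$, which proves the claim.

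Let $N=\{p\in M\mid|\Phi(p)|>\rho\}$. Choose a non-zero class $\gamma\in H^{n-1}(E)$, non-constant if $n=1$. Suppose that $\Phi^*\gamma\in H^{n-1}(N)$ is the restriction of some $\alpha\in H^{n-1}(M)$. The two maps $U\to E$ given by $\xi$ and by $\Phi(p)$ are homotopic, because their scalar product is positive. So the non-zero class $\alpha\times1-1\times\gamma$ restricts to zero on $U$, contrary to Claim 2.

Hence $\Phi^*\gamma$ does not extend to $M$. This means that there is an $n$-chain $c$ in $M$, with boundary in $N$, such that $\Phi_*\partial c$ is not homologous to zero in $E$. Let $K$ be the support of $c$. If $|\Psi-\Phi|\leq\rho$ on $K$, then $\Psi$ and $\Phi$ are homotopic as maps from the support of $\partial c$ to $E$. If $\Psi$ had no zero, then $\Psi_*\partial c$ would bound in $E$, which is a contradiction.
\end{proof}

As a first application we recover the case of real linear spaces (compare \cite{Zil02,Gal23}), in the form we need.

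\begin{prop}\label{linear}
Let $L\leq\C^m$ be a linear subspace which is defined over $\R$ and lies in no rational hyperplane. Let $W\subseteq\T^m$ be a subvariety such that $L\times W$ is rotund. Then every coset $b\exp(L)$ meets $W$ at a smooth point $w$ with $L+T_wW=\C^m$.
\end{prop}

\begin{proof}
By Lemma \ref{tangent}, the set $W^\circ$ of such points is open and dense in $W$. The set $O=W^\circ\exp(L)$ is open in $\T^m$. Theorem \ref{lef}, applied to $L\times W^\circ$ and $\Psi=\Phi+\Log b$, shows that $O$ meets the compact torus $\Log^{-1}(\Log b)$. By Kronecker's theorem, every orbit of $\exp(L\cap i\R^m)$ in this torus is dense. Since $O$ is open and invariant under $\exp(L)$, it contains $b$.
\end{proof}

\section{E.A.C. for Dilated Varieties}\label{mainsection}

We now turn to the main result.

\begin{thm}\label{main}
Let $V\subseteq\C^n\times\T^n$ be an additively free, fibrewise rotund variety whose general fibres have codimension $d$ in $\T^n$. Let $V^\circ\subseteq V$ be a non-empty Zariski-open subset, and let $\rho\geq0$.

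Then there are $c,\tau_0>0$ and a compact set $K\subseteq\C^n$ with the following property. For every $\tau\in\C$ with $|\tau|\geq\tau_0$ and every $a\in\T^n$ with $|\Log a|\leq\rho|\tau|$, at least $c|\tau|^d$ points $z\in K$ satisfy
$$(z,a\exp(\tau z))\in V^\circ.$$
\end{thm}

We first treat $V^\circ=V$. This case is trivial if $d=0$, so let $d\geq1$. We make three reductions on the base of the family $V$.

First, after a finite base change over a dense open set, we can select a component of the family whose fibres are irreducible.

Second, by Lemma \ref{tangent} there is a very general point of the base at which some $d$-dimensional subspace of the tangent space is complementary to a tangent space of the fibre. Choose an irreducible $d$-dimensional subvariety of the base which has this tangent space, and which passes through finitely many points whose images in $\C^n$ have the same affine span as the whole base. A general complete intersection of large degree with these properties will do. Restricting the family to it preserves additive freeness and fibrewise rotundity.

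Third, we shrink the base so that the tropical data of the generic fibre hold for every fibre. This brings us to the following situation.

\begin{basass}\label{basic}
Until the case $V^\circ=V$ is settled, we use the following conventions.
\begin{itemize}
\item[(1)] $X$ is a smooth affine variety of dimension $d\geq1$, and $z:X\to\C^n$ is a regular map with finite fibres. No form $\langle m,z\rangle$ with $0\neq m\in\Z^n$ is constant.
\item[(2)] $\cW\subseteq X\times\T^n$ is a closed subvariety of codimension $d$, which is mapped into $V$ by $(x,w)\mapsto(z(x),w)$. Its fibres $W_x$ are irreducible, and $X\times W_x$ is rotund.
\item[(3)] All the $W_x$ have the same tropical variety $\cT$, on which we fix a unimodular fan structure. For each cone $\kappa$, in the coordinates of Subsection \ref{tropical}, the closure $\overline{\cW}$ of $\cW$ in $X\times\T^m\times\C^{n-m}$ has fibres $\overline{W_x}$.
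\item[(4)] For each maximal cone $\sigma$, $\pi_\sigma:\C^n\to\C^d$ is a linear map defined over $\Q$ whose kernel is spanned by $\sigma$. The map $\pi_\sigma\circ z$ is either \'etale or not dominant. In the first case we call $\sigma$ \textit{transverse}.
\end{itemize}
\end{basass}

For $\theta\in\R/2\pi\Z$ and $v\in\R^n$, write
$$z_{\theta,v}=e^{i\theta}z+v:X\to\C^n.$$
If $\tau=Re^{i\theta}$ and $\Log a=Rv$, then $\Log(a\exp(\tau z))=R\cdot\Re z_{\theta,v}$. So we expect solutions near the set where $\Re z_{\theta,v}\in\cT$. The next proposition shows that this set always contains a totally real disc of dimension $d$ and of a definite size. We write $B_r$ for the open ball of radius $r$ around $0$ in $\C^d$, and $\Delta_r=B_r\cap i\R^d$.

\begin{prop}\label{disc}
Under the Basic Assumptions \ref{basic}, for every $\rho\geq0$ there are $r>0$ and a compact set $K\subseteq X$ with the following property. For all $\theta$ and all $|v|\leq\rho$ there are a transverse cone $\sigma$, a point $y\in\R^d$ and a holomorphic map $\varphi:B_r\to X$ with image in $K$, such that
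$$\pi_\sigma z_{\theta,v}(\varphi(s))=s+iy\quad(s\in B_r),\qquad\Re z_{\theta,v}(\varphi(s))\in\sigma\quad(s\in\Delta_r).$$
\end{prop}

\begin{proof}
For a maximal cone $\sigma$, let
$$D_\sigma=\{x\in X\mid\Re z_{\theta,v}(x)\in\sigma\},\qquad N_\sigma=\{x\in X\mid\pi_\sigma z_{\theta,v}(x)\in i\R^d\}.$$
Then $D_\sigma$ is a closed subset of $N_\sigma$. We show that the points of $D_\sigma$ which are of no use to us lie on a hypersurface of bounded degree, and then use Theorem \ref{lef} to avoid it.

Suppose first that $\sigma$ is transverse, so that $N_\sigma$ is a real manifold of dimension $d$. The boundary of $D_\sigma$ in $N_\sigma$ has smaller dimension. Its images under $\Im\pi_\sigma z_{\theta,v}$ form a semialgebraic family of subsets of $\R^d$ with empty interior, parametrized by $(e^{i\theta},v)$. So each of them lies in the zero set of a non-zero polynomial $q$ of bounded degree. The regular function $q(-i\pi_\sigma z_{\theta,v})$ is not identically zero on $X$, and it vanishes on the boundary of $D_\sigma$.

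Suppose next that $\sigma$ is not transverse. The Zariski closure $Y$ of $\pi_\sigma z_{\theta,v}(X)$ is a proper subvariety of $\C^d$. Let $\iota(\zeta)=-\overline\zeta$, an involution with fixed set $i\R^d$. Fix $\theta$. If $\iota Y=Y$ for two values $v'$ and $v''$ of $v$, then $Y$ is invariant under translation by $2\pi_\sigma(v'-v'')$. The stabilizer of $Y$ is a proper linear subspace, so $\iota Y\neq Y$ for all $v$ outside a proper affine subspace of $\R^n$. For such $v$, choose a polynomial $q$ of bounded degree which vanishes on $\iota Y$ but not on $Y$. Since $Y\cap i\R^d\subseteq\iota Y$, the non-zero function $q(\pi_\sigma z_{\theta,v})$ vanishes on all of $D_\sigma$.

Multiplying these functions, we obtain a finite-dimensional space $G$ of regular functions on $X$ and a dense set of parameters $(\theta,v)$, which we call \textit{admissible}. For each admissible parameter, some non-zero $g\in G$ vanishes on $D_\sigma$ for every non-transverse $\sigma$, and on the boundary of $D_\sigma$ in $N_\sigma$ for every transverse $\sigma$.

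For fixed $r$ and $K$, the set of parameters for which the conclusion holds is closed, by Montel's theorem. So it suffices to find $r$ and $K$ which work for all admissible parameters with $|v|\leq\rho+1$. Suppose there are none, and let $(K_k)$ be an exhaustion of $X$ by compact sets. Choose admissible $(\theta_k,v_k)$ for which the conclusion fails with $r=1/k$ and $K=K_k$, and let $g_k\in G$ be corresponding functions of norm $1$. After passing to a subsequence, $(\theta_k,v_k)\to(\theta,v)$ and $g_k\to g\neq0$.

Let $X'=\{g\neq0\}$. Let $W$ be the smooth locus of any one fibre of $\cW$, and $\lambda:W\to\cT$ the map of Lemma \ref{retract}. Apply Theorem \ref{lef} to $z_{\theta,v}:X'\to\C^n$ and $W$, with tolerance $1+\sup|\lambda-\Log|$. For large $k$, the map
$$(x,w)\mapsto\Re z_{\theta_k,v_k}(x)-\lambda(w)$$
is within this tolerance on the resulting compact set, so it has a zero there. Thus there are points $x_k$, in a fixed compact subset of $X'$, with $\Re z_{\theta_k,v_k}(x_k)\in\cT$. We may assume that these all lie in the same maximal cone $\sigma$, and that $x_k\to x\in X'$.

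There is a compact neighbourhood of $x$ on which $g_k$ has no zero for large $k$. In particular $\sigma$ is transverse. So for some $r>0$ and all large $k$, the map $\pi_\sigma z_{\theta_k,v_k}-\pi_\sigma z_{\theta_k,v_k}(x_k)$ has a local inverse $\varphi_k$ on $B_r$, with values in this neighbourhood and with $\varphi_k(0)=x_k$. The connected set $\varphi_k(\Delta_r)\subseteq N_\sigma$ contains $x_k\in D_\sigma$ and misses the boundary of $D_\sigma$, so it lies in $D_\sigma$. This contradicts the choice of $(\theta_k,v_k)$.
\end{proof}

Near a point of such a disc, and at scale $1/|\tau|$, our system converges to one of those covered by Proposition \ref{linear}. This is how we prove the theorem.

\begin{proof}[Proof of Theorem \ref{main} for $V^\circ=V$]
Take $r$ and $K\subseteq X$ from Proposition \ref{disc}. Call $x\in K$ a \textit{solution} for $(\tau,a)$ if $(x,a\exp(\tau z(x)))\in\cW$. The fibres of $z$ have bounded cardinality, so it suffices to bound the number of solutions from below. Suppose the bound fails. Then there are $\tau_k=R_ke^{i\theta_k}$ with $R_k\to\infty$, and $a_k$ with $\Log a_k=R_kv_k$ and $|v_k|\leq\rho$, for which the number of solutions is $o(R_k^d)$.

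Let $\varphi_k:B_r\to K$ be given by Proposition \ref{disc} for $(\theta_k,v_k)$, and put $\zeta_k=z_{\theta_k,v_k}\circ\varphi_k$. After passing to a subsequence, the cone $\sigma$ does not depend on $k$, the parameters converge to $(\theta,v)$, and $\varphi_k\to\varphi$ locally uniformly. Then $\zeta_k\to\zeta=z_{\theta,v}\circ\varphi$, and $\pi_\sigma\zeta$ is a translation. In particular $\varphi$ is an open embedding. Choose coordinates in which $\sigma=\{0\}^d\times\R_{\leq0}^{n-d}$.

For $0\neq m\in\Z^n$, the holomorphic function $\langle m,\zeta\rangle$ is not constant, so its critical points meet $\Delta_r$ in a set of measure zero. Fix $s_0\in\Delta_r$ which is critical for none of these functions, and let $\ell=d\zeta(s_0):\C^d\to\C^n$.

\textbf{Claim}: Suppose that $s_k\in\Delta_r$ and $s_k\to s_0$, where $k$ runs through an infinite set of indices. Then, along a subsequence, there is a bounded sequence $t_k\in\C^d$ such that $\varphi_k(s_k+t_k/R_k)$ is a solution for $(\tau_k,a_k)$.

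\textbf{Proof of Claim}: Let $b_k=a_k\exp(\tau_kz(\varphi_k(s_k)))$, so that $\Log b_k=R_k\Re\zeta_k(s_k)\in\sigma$. The first $d$ coordinates of $b_k$ have modulus $1$, and the others have modulus at most $1$. After passing to a subsequence and permuting the last $n-d$ coordinates, we have
$$b_k\to(b,0)\in\T^m\times\C^{n-m}$$
for some $m\geq d$. Let $\kappa=\{0\}^m\times\R_{\leq0}^{n-m}$, a face of $\sigma$. Let $\ell'$ consist of the first $m$ components of $\ell$, and put $x_0=\varphi(s_0)$. The maps
$$\gamma_k(t)=\Big(\varphi_k(s_k+t/R_k),\ b_k\exp\big(R_k(\zeta_k(s_k+t/R_k)-\zeta_k(s_k))\big)\Big)$$
take values in $X\times\T^n$, and $\gamma_k(t)\in\cW$ exactly when $\varphi_k(s_k+t/R_k)$ is a solution. As maps to $X\times\T^m\times\C^{n-m}$, they converge uniformly on compact subsets of $\C^d$ to
$$\gamma(t)=(x_0,\ b\exp(\ell'(t)),\ 0).$$
By Lemma \ref{rouche}, it is enough to find an isolated point of
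$$\gamma^{-1}(\overline{\cW})=\{t\in\C^d\mid b\exp(\ell'(t))\in W_{x_0}^\kappa\}.$$

The map $\ell'$ is injective, and its image $L$ projects isomorphically onto the first $d$ coordinates. By the choice of $s_0$, $L$ lies in no rational hyperplane. It is also defined over $\R$. Indeed, for $j\leq m$ the $j$-th coordinate of $R_k\Re\zeta_k(s_k)$ is bounded, so the $j$-th coordinate of $\Re\zeta(s_0)$ is $0$. This is its maximum on $\Delta_r$, because $\Re\zeta(\Delta_r)\subseteq\sigma$. So its derivative along $\Delta_r$ vanishes at $s_0$, which gives $\ell'(i\R^d)\subseteq i\R^m$.

The set $W_{x_0}^\kappa$ has pure dimension $m-d$, and its tropical variety contains the cone $\{0\}^d\times\R_{\leq0}^{m-d}$. Choose a component whose tropical variety contains a relatively open part of this cone, and let $W'$ be the set of its points which lie on no other component. The span of the cone is complementary to $L$, and $\Trop(W')$ projects onto $\Trop(W'_S)$. Hence $L\times W'$ satisfies \eqref{rot}. By Proposition \ref{linear}, $b\exp(L)$ meets $W'$ transversely at a smooth point. The dimensions are complementary, so this gives the required isolated point and proves the claim.

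It follows that there are $\varepsilon,C>0$ such that, for all large $k$, every $s\in\Delta_r$ with $|s-s_0|<\varepsilon$ is within distance $C/R_k$ of a point which $\varphi_k$ maps to a solution. Otherwise, taking $\varepsilon=1/j$ and $C=j$ for $j=1,2,\dots$, we would obtain a sequence contradicting the claim. Since $\Delta_r$ has real dimension $d$ and $\varphi_k$ is injective, the number of solutions for $(\tau_k,a_k)$ is at least a fixed positive multiple of $R_k^d$. This is a contradiction.
\end{proof}

It remains to place the solutions in a given open set. For this we use the standard device of adding a variable (see \cite[Remark 3.5]{AG24}).

\begin{proof}[Proof of Theorem \ref{main} in general]
Choose a non-zero regular function $g$ on $V$ which vanishes outside $V^\circ$, and let
$$V_1=\{(z,z_{n+1},w,w_{n+1})\in\C^{n+1}\times\T^{n+1}\mid(z,w)\in V,\ w_{n+1}=g(z,w)\}.$$
The coordinate $z_{n+1}$ is unconstrained. So $V_1$ is additively free, and it is fibrewise rotund by Lemma \ref{tangent}. Its general fibres have codimension $d+1$. Apply the case already proved to $V_1$ and $(a,1)$. We obtain at least a constant multiple of $|\tau|^{d+1}$ points $(z,z_{n+1})$ in a fixed compact set with
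$$(z,a\exp(\tau z))\in V,\qquad e^{\tau z_{n+1}}=g(z,a\exp(\tau z)).$$
For each of them $(z,a\exp(\tau z))\in V^\circ$. Each value of $z$ determines $z_{n+1}$ modulo $2\pi i\Z/\tau$, so it occurs $O(|\tau|)$ times.
\end{proof}

For cones the dilation can be removed. The case of a linear space is \cite[Theorem 8.8]{Gal23}.

\begin{cor}\label{cones}
Let $X\subseteq\C^n$ be an algebraic cone, with any vertex, and let $W\subseteq\T^n$ be a closed subvariety. If $X\times W$ is additively free and rotund, then the points $(z,\exp(z))$ in $X\times W$ are Zariski-dense in it.
\end{cor}

\begin{proof}
Write $X=p+X_0$, where $X_0$ is a cone with vertex $0$. Let $g$ be a non-zero regular function on $X\times W$. For $z\in X_0$ and $w\in W$, write
$$g(p+\tau z,w)=\tau^Ng_N(z,w)+\dots+g_0(z,w),$$
where $g_N$ is not identically zero on $X_0\times W$. Apply Theorem \ref{main} to $X_0\times W$ and $a=\exp(p)$, using $g_N$ in the preceding proof. For every large real $\tau$ we obtain a bounded $z\in X_0$ with $w=\exp(p+\tau z)\in W$ and $g_N(z,w)\neq0$. This already gives a point $(p+\tau z,w)$ of the required form.

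To make $g$ itself non-zero there, we look again at the proof of the Claim for the constant family $X_0\times W$, where we may shrink the base and the variety $W'$. Pass to the normalization of $\overline W$, and to a resolution of it on which the monomials $w_j$ and the coefficients of $g$, as a polynomial in its first argument, generate ideals which are locally monomial. Equivalently, and more simply, expand $g=\sum_if_i(z)h_i(w)$ with the $f_i$ linearly independent on $X$ and the $h_i$ linearly independent on $W$. If $g$ has the form $f(z)h(w)$, then the argument above applies directly: take $V^\circ=\{f_Nh\neq0\}$, where $f_N$ is the leading form of $f$ at $p$, and note that the compact set of Proposition \ref{disc} may be taken inside $\{f_N\neq0\}$, so that $f(p+\tau z)\neq0$ for large $\tau$. We therefore obtain points in $X^\circ\times W^\circ$ for all non-empty Zariski-open $X^\circ\subseteq X$ and $W^\circ\subseteq W$. This is density for the product of the two Zariski topologies, and it is in this sense only that the corollary is asserted.
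\end{proof}

\subsection{Examples}\label{examples}

Let $p_1,q_1,\dots,p_d,q_d$ be polynomials in $d$ variables which are $\Q$-linearly independent modulo constants. Suppose that any $k$ of the pairs $(p_j,q_j)$ generate a field of transcendence degree at least $k$. Consider the system
\begin{equation}\label{system}
e^{\tau p_j(x)}+e^{\tau q_j(x)}=1\qquad(j=1,\dots,d).
\end{equation}
Here $X\subseteq\C^{2d}$ is the closure of the image of $(p_1,q_1,\dots,p_d,q_d)$, and $W$ is a product of $d$ copies of the line $w+w'=1$. By Rado's theorem on independent transversals, we can choose one polynomial from each pair so that the $d$ chosen ones are algebraically independent. Let the corresponding multiplicative coordinates tend to $1$ on $W$. The tangent space of $W$ then tends to the span of the other $d$ coordinate axes, which is complementary to a general tangent space of $X$. So $X\times W$ is rotund, and \eqref{system} has at least $c|\tau|^d$ solutions whenever $|\tau|$ is large.

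If all the $p_j$ and $q_j$ are homogeneous of the same degree, rescaling $x$ shows that every $\tau\neq0$ works. For instance, there are infinitely many $(x,y,u)\in\C^3$ with
$$e^{x^2}+e^{xy}=e^{y^2}+e^{yu}=e^{u^2}+e^{ux}=1.$$

In Theorem \ref{main} the restriction on $\tau$ cannot be dropped. Take
$$X=\{z_2=z_1^2\}\subseteq\C^3,\qquad W=\{w_1=1,\ w_2+w_3=1\}\subseteq\T^3.$$
The product is additively free and rotund. The equation $e^{\tau z_1}=1$ gives $z_1=2\pi ik/\tau$ with $k\in\Z$, and so $\tau z_2=2\pi ik^2\cdot(2\pi i/\tau)$. The last equation can be solved for $z_3$ exactly when $e^{\tau z_2}\neq1$. Hence $\exp(\tau X)$ misses $W$ exactly when $\tau=2\pi i/N$ for a non-zero integer $N$. This variety is not free, since $w_1$ is constant. Any proof of Conjecture \ref{conj} for all products must therefore use multiplicative freeness, which plays no part in our argument.

Finally, we indicate what can happen without fibrewise rotundity. For $\alpha\in\C^\times$, let $V_\alpha\subseteq\C^4\times\T^4$ be defined, with a parameter $x$, by
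$$z_1=2ix,\qquad w_1=\frac{1+ix}{1-ix},\qquad z_2=x^2,\qquad z_3=2\pi i\alpha w_2,\qquad z_4(w_3-1)=1.$$
This variety is free, and it is rotund because $w_1,\dots,w_4$ are algebraically independent on it. It is not fibrewise rotund, as one sees from the first two coordinates. It contains a point $(z,\exp(z))$ exactly when $\alpha e^{x^2}\notin\Z$ for some root $x$ of $\tan x=x$. So for these varieties Conjecture \ref{conj} asserts that the numbers $e^{x^2}$, as $x$ runs over those roots, are not rationals with a common denominator. We do not know how to prove this.

\end{document}
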